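\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\RGO}{\mathrm{RGO}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\deq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator\var{var}
\DeclareMathOperator\cov{cov}
\DeclareMathOperator\ent{ent}
\DeclareMathOperator\Lip{Lip}
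\DeclareMathOperator\LSI{LSI}
\allowdisplaybreaks

\title{Oracle lower bounds for composite sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many calls to the restricted Gaussian oracle (RGO) of $g$ are needed to sample from $\pi\propto e^{-f-g}$ on $\R^d$, where $f$ is $\beta$-smooth. For convex $f$ and $\alpha$-strongly convex $g$, Liu and Chewi gave a sampler with $\widetilde{\mathcal O}(\kappa\sqrt d)$ calls, where $\kappa\deq\beta/\alpha$. We prove that every algorithm needs $\widetilde\Omega(\kappa^{4/5}d^{2/5})$ calls when $\kappa\le d^{1/3}$, even if $f$ and the mode are known. In contrast, well-conditioned smooth sampling takes $d^{o(1)}$ queries. For algorithms with a single step size, we prove the sharp bound $\widetilde\Omega(\kappa\sqrt d)$. We then determine the complexity, over all algorithms, when $\pi$ satisfies a log-Sobolev inequality with constant $1/\alpha$ and $g$ is $\lambda$-weakly convex with $\lambda\ge\beta\sqrt d$. It is $\widetilde\Theta(\min\{\lambda,\beta d\}/\alpha)$, which runs from $\kappa\sqrt d$ to $\kappa d$, the latter being the complexity for arbitrary $g$.
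\end{abstract}

\section{Introduction}

In convex optimization, a regularizer with a tractable proximal map costs nothing extra. If $f$ is smooth and $g$ is any convex function, then
\[
\min_{x\in\R^d}\ f(x)+g(x)
\]
is solved with as many proximal gradient steps as one would need for a smooth objective, and this number does not depend on $d$ \cite{BT09}.

The corresponding sampling problem asks for a draw from $\pi\propto e^{-f-g}$. Following Lee, Shen, and Tian \cite{LST21}, the role of the proximal map is played by the restricted Gaussian oracle, which returns a sample from
\[
\RGO_{g,h,z}(x)\propto\exp\Bigl(-g(x)-\frac1{2h}\,\norm{x-z}^2\Bigr)\,.
\]
The samplers of \cite{LST21,MFWB22} use this oracle a number of times that is nearly linear in $d$. Liu and Chewi \cite{LC26} reduced the count to $\widetilde{\mathcal O}(\kappa\sqrt d)$ for every convex $g$. This matched the best high-accuracy bound then known for smooth targets \cite{FYC23}, and it suggested that the regularizer is free in sampling too.

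The smooth benchmark has since changed. OpenAI \cite{Ope26} showed that $d^{o(1)}$ first-order queries suffice for smooth strongly log-concave targets with $\kappa=2$. Guo et al.\ \cite{GYH26} obtained $\kappa\,(d+\kappa)^{o(1)}$ queries under a log-Sobolev inequality, starting from a stationary point. This reopens the question:
\begin{center}
\emph{Given the RGO, is composite sampling as easy as smooth sampling?}
\end{center}

\subsection{Contributions}

We show that the answer is no, and that a polynomial dependence on the dimension is intrinsic to the composite problem.

Our main result holds in the log-concave setting of \cite{LC26}. Every algorithm needs $\widetilde\Omega(d^{2/5})$ RGO calls already for $\kappa=1$, although it may know $f$ completely and choose all centers and step sizes adaptively. We do not close the gap between the exponents $2/5$ and $1/2$ for general algorithms and convex $g$. We do close it in two neighboring settings: for algorithms with a single step size, and for general algorithms when $g$ may be weakly convex. Table~\ref{tab} summarizes the bounds.

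\begin{table}[htbp]
\centering\small
\caption{Oracle calls at constant accuracy, up to logarithmic factors, for $\kappa\le d^{1/3}$. Entries without a citation are proved here.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Target & Regularizer & Lower bound & Upper bound\\
\midrule
Strongly log-concave, $\kappa=2$ & None & $e^{\Omega(\log^{1/3}d)}$ \cite{ZS26} & $d^{o(1)}$ \cite{Ope26}\\
Log-Sobolev & None & $\kappa$ \cite{ZS26} & $\kappa\,d^{o(1)}$ \cite{GYH26}\\
Strongly log-concave & Convex & $\kappa^{4/5}d^{2/5}$ & $\kappa\sqrt d$ \cite{LC26}\\
Log-Sobolev & $\beta\sqrt d$-weakly convex & $\kappa\sqrt d$ & $\kappa\sqrt d$\\
Log-Sobolev & Arbitrary & $\kappa d$ & $\kappa d$\\
\bottomrule
\end{tabular}
\end{table}

The lower bounds share one mechanism, which we call a \emph{gate}. A smooth $f$ can oscillate on a very short scale and still move almost all of the mass of $\pi$ into a region that an RGO call with a large step size almost never visits. Whatever $g$ does in that region must be learned with small step sizes, and a call with a small step size carries little information.

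\subsection{Other related works}

\paragraph{Lower bounds for smooth sampling}
Chewi et al.\ \cite{CDL23} proved a lower bound that is logarithmic in $d$ for well-conditioned Gaussians. The closest work to ours is that of Zhou and Suzuki \cite{ZS26}, who proved the bound $e^{\Omega(\log^{1/3}d)}$ for smooth strongly log-concave targets. They also hide one part of the potential behind another, and they charge the algorithm separately for well-separated queries. Their gates are smooth, and each layer forces two separated queries. We use the freedom of a non-smooth $g$ to force polynomially many separated queries with a single layer. Maxima of hidden linear functions go back to Nemirovski and Yudin \cite{NY83}. Hiding mass in a small bump, as we do for non-convex $g$, is a standard device; see \cite{CGLL22,ZS26}.

\paragraph{Noisy and smoothed oracles}
Information-theoretic lower bounds for sampling with stochastic gradients appear in \cite{CBL20}. Xun and Price \cite{XP26} proved lower bounds for diffusion samplers in which only certain smoothing scales are informative. Those results concern noisy or approximate gradients and scores, whereas our oracle samples its prescribed law exactly. The last step of our main proof is an adaptive form of the van Trees inequality \cite{GL95}.

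\section{Preliminaries}

Throughout, $\ell\deq\log d$, the letters $C,c$ denote positive universal constants, and $o(\cdot)$ refers to $d\to\infty$. In the lower bounds, $d$ exceeds a universal constant. We write $\gamma_n$ for the standard Gaussian on $\R^n$ and identify laws with their densities. A function $g$ is $\lambda$-weakly convex if $g+\frac\lambda2\norm\cdot^2$ is convex. The value $\lambda=\infty$ means that no convexity is assumed.

\subsection{Divergences and functional inequalities}

\begin{defin}[Log-Sobolev inequality]
A law $P$ satisfies $\LSI(A)$ if $\ent_P(\varphi^2)\le2A\,\E_P\norm{\nabla\varphi}^2$ for all smooth compactly supported $\varphi$.
\end{defin}

A $1/A$-strongly log-concave law, possibly supported on a convex set, satisfies $\LSI(A)$. The inequality tensorizes and is stable under bounded perturbations \cite{BGL14}.

\begin{lemma}[\cite{BGL14,BG99}]\label{lem:lsi}
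If $P$ satisfies $\LSI(A)$, then for integrable, locally Lipschitz $F$,
\[
\var_PF\le A\,\E_P\norm{\nabla F}^2,\qquad
\E_Pe^{F-\E_PF}\le e^{A\Lip(F)^2/2},\qquad
\E_Pe^{F-\E_PF}\le\E_Pe^{A\norm{\nabla F}^2}.
\]
\end{lemma}
These are the Poincar\'e, Herbst, and Bobkov--G\"otze inequalities. We also use the following standard facts.
\begin{enumerate}
\item[(F1)] (Donsker--Varadhan) $\E_PF\le\KL(P\|Q)+\log\E_Qe^F$.
\item[(F2)] If $P'\propto wP$, where $0\le w\le1$ and $w=1$ outside a set $E$, then $\TV(P,P')\le P(E)$.
\item[(F3)] (Chernoff) A binomial variable with mean $b$ is at most $b/2$ with probability at most $e^{-b/8}$.
\item[(F4)] (\v{S}id\'ak \cite{Sid67}) The Gaussian measure of an intersection of symmetric slabs is at least the product of their measures.
\item[(F5)] If $E=-E$, then $\gamma_n(E+w)\ge e^{-\norm w^2/2}\gamma_n(E)$, because $\cosh\ge1$.
\end{enumerate}

\subsection{Oracle model and proximal sampler}

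\begin{defin}[Sampler]
A $q$-call algorithm is a randomized algorithm that knows the function $f$ and the parameters of the problem class, and makes at most $q$ calls to the RGO of $g$. Each call specifies a step size $h>0$ and a center $z$, chosen adaptively, and returns a fresh sample from $\RGO_{g,h,z}$. Computation is unrestricted. The algorithm \emph{samples} a class if its output is within $1/4$ of $\pi$ in total variation for every instance in the class.
\end{defin}

The proximal sampler \cite{LST21} alternates $Y_k\sim\cN(X_k,hI)$ and $X_{k+1}\sim\pi_{Y_k}$, where $\pi_y\deq\RGO_{f+g,h,y}$.

\begin{lemma}[{\cite[Theorem 3]{CCSW22}}]\label{lem:prox}
If $\pi$ satisfies $\LSI(1/\alpha)$, then $\KL(\mathrm{Law}(X_k)\|\pi)\le(1+\alpha h)^{-2k}\,\KL(\mathrm{Law}(X_0)\|\pi)$.
\end{lemma}

\section{Main results}

For $0<\alpha\le\beta$, let $\mathcal C(d,\alpha,\beta)$ be the class of pairs $(f,g)$ on $\R^d$ such that $f$ is convex and $\beta$-smooth, $g$ is $\alpha$-strongly convex with values in $\R\cup\{\infty\}$ and a domain with non-empty interior, and $f+g$ is minimized at the origin. Let $\kappa\deq\beta/\alpha$.

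\begin{theorem}\label{thm:main}
If a $q$-call algorithm samples $\mathcal C(d,\alpha,\beta)$, then
\[
q\ \ge\ \frac{c\,\min\{\kappa^{4/5}d^{2/5},\,d^{2/3}\}}{\log^{10}d}\,.
\]
\end{theorem}

\begin{remark}
Two features of the statement are worth noting.
\begin{itemize}
\item The class satisfies the assumptions of \cite[Theorem 3.1]{LC26}, and the algorithm has all of the access granted there: the minimizer, the values and gradients of $f$, and the RGO of $g$.
\item All hard instances share the same explicit, separable $f$. Thus additional oracles for $f$, such as its own RGO, cannot help.
\end{itemize}
\end{remark}

The proof is in \S\ref{sec:main}. The main loop of the sampler in \cite{LC26} uses one step size throughout. For algorithms of this kind, we obtain the full rate $\kappa\sqrt d$.

\begin{prop}\label{prop:single}
Let $\kappa\le d^{10}$. If a $q$-call algorithm samples $\mathcal C(d,\alpha,\beta)$ and all of its calls use one step size $h=h(d,\alpha,\beta)$, then $q\ge c\,\kappa\sqrt d/\log^2d$.
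\end{prop}

\paragraph{Extensions to non-convex regularizers}
When $e^{-g}$ is a prior, the RGO is its Gaussian denoising posterior, which makes sense without convexity. Let $\mathcal W(d,\alpha,\beta,\lambda)$ be the class in which $f$ is $\beta$-smooth, $g$ is $\lambda$-weakly convex, and $\pi$ satisfies $\LSI(1/\alpha)$. Instead of the minimizer, the algorithm receives one sample from a law $\mu_0\le e^d\pi$. It may only request RGO laws that are normalizable.

\begin{theorem}\label{thm:weak}
Let $1\le\kappa\le d^{10}$, $\lambda\in[\beta\sqrt d,\infty]$, and $\Lambda\deq\min\{\lambda,\beta d\}$.
\begin{enumerate}
\item If a $q$-call algorithm samples $\mathcal W(d,\alpha,\beta,\lambda)$, then $q\ge c\,\Lambda/(\alpha\log^{11}d)$. This holds even if $\mu_0$ is known and $\mu_0\le2\pi$.
\item For every $\eps\in(0,1/2)$, total variation error $\eps$ can be achieved on this class with $\mathcal O\bigl(\frac\Lambda\alpha\log^4\frac{\kappa d}\eps\bigr)$ calls to $f$, $\nabla f$, and the RGO of $g$.
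\end{enumerate}
\end{theorem}

The proof is in \S\ref{sec:weak}. The substance is the lower bound. The upper bound adapts the arguments of \cite{LST21,FYC23,LC26}.

\section{Analysis of the gate}\label{sec:gate}

This section gives a general way to hide a bounded potential $\phi$ from all RGO calls with a large step size. By rescaling, we take $\alpha=1/2$ and $\beta=\kappa/2$ here and in \S\ref{sec:main}. We also take $d=2n$, since an independent Gaussian coordinate can be appended. Points are written $(x,y)\in\R^n\times\R^n$.

For $w>0$, define a smoothed positive part by
\[
\chi_w(t)\deq\begin{cases}0,&t\le-w,\\ (t+w)^2/(4w),&|t|\le w,\\ t,&t\ge w.\end{cases}
\]
Then $t_+\le\chi_w(t)\le t_++w$, and $\chi_w'$ is $\frac1{2w}$-Lipschitz with values in $[0,1]$. Moreover, $\chi_w$ is a supremum of affine functions with slopes in $[0,1]$.

Fix $B\in[\ell^2,\sqrt n]$, and set
\[
\eta\deq\sqrt{35B/n}\,,\qquad\sigma^2\deq4\eta/\beta\,,\qquad h_*\deq4\sigma^2\ell\,,\qquad a(y)\deq\eta\sum_{i=1}^n\cos(y_i/\sigma)\,.
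\]
These choices give
\begin{equation}\label{eq:a}
\norm{\nabla^2a}_{\rm op}\le\frac\beta4\,,\qquad h_*\norm{\nabla a}^2\le140B\ell\,,\qquad h_*\asymp\frac{\ell\sqrt B}{\kappa\sqrt d}\,.
\end{equation}
Let $K\subseteq\R^n$ be closed and convex, with $0$ in its interior and convex indicator $\iota_K$. Given a continuous $\phi:K\to[0,B]$ with $\phi(0)=0$, define
\begin{equation}\label{eq:gate}
\begin{gathered}
f\deq\frac\beta4\norm y^2-2a(y)\,,\qquad g_0\deq\frac12\norm x^2+\iota_K(x)+\beta\norm y^2\,,\\
g\deq g_0+\chi_B\bigl(a(y)+\phi(x)-3B\bigr)\,.
\end{gathered}
\end{equation}
Let $\pi^\phi\propto e^{-\phi}\mathbf 1_K\,\gamma_n$.

\begin{lemma}[Gate]\label{lem:gate}
The following hold.
\begin{enumerate}
\item If $\phi$ is $\frac12$-weakly convex on $K$, then $(f,g)\in\mathcal C(d,\alpha,\beta)$.
\item The $x$-marginal of $\pi\propto e^{-f-g}$ is within $e^{-B}$ of $\pi^\phi$ in total variation.
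\item For all $h>h_*$ and all $z$, we have $\TV(\RGO_{g,h,z},\RGO_{g_0,h,z})\le e^{-B/280}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, \eqref{eq:a} gives $0\preceq\nabla^2f\preceq\beta I$. For each $\theta\in[0,1]$, the function $\theta\,(a+\phi)+\frac14\norm x^2+\frac\beta8\norm y^2$ is convex. Writing $\chi_B$ as a supremum, we see that $g-\frac14\norm x^2-\frac{7\beta}8\norm y^2$ is convex, so $g$ is $\frac12$-strongly convex. The expression $-2a+\chi_B(a+\phi-3B)$ is decreasing in $a$ and non-decreasing in $\phi$. At the origin, $a$ is largest and $\phi$ is smallest, so the origin minimizes $f+g$.

For the second statement, let $\nu\deq\cN(0,\frac2{5\beta}I_n)$ and $\nu'\propto e^a\nu$. We always have $\chi_B(a+\phi-3B)\ge a+\phi-3B$, with equality if $a\ge4B$. By (F2),
\[
\TV(\pi,\pi^\phi\otimes\nu')\le\nu'(a<4B)\le e^{4B}/\,\E_\nu e^a\,.
\]
Under a centered Gaussian, $\E\cos\ge0$ and $\E\cos^2\ge1/2$. Since $e^t\ge1+t+t^2/3$ on $[-1,1]$, we get $\E_\nu e^a\ge(1+\eta^2/6)^n\ge e^{\eta^2n/7}=e^{5B}$.

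For the third statement, the $y_i$ are independent under $\RGO_{g_0,h,z}$, and Gaussian with variance $(h^{-1}+2\beta)^{-1}$. This variance is at least $h_*/2=2\sigma^2\ell$, because $2\beta h_*=32\eta\ell\le1$. Hence $|\E\cos(y_i/\sigma)|\le e^{-\ell}$ for every center, and $\E a\le\eta\le B/2$. Hoeffding's inequality gives $\bP(a>B)\le\exp(-B^2/(8\eta^2n))=e^{-B/280}$. Since $g\ge g_0$, with equality on $\{a\le B\}$, the claim follows from (F2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
We may assume $q\le d^{11}$. Take $B=\ell^2$, $K=[-1,1]\times\R^{n-1}$, and $\phi_\pm(x)=10\,(\pm x_1)_+$. The event $\{x_1>0\}$ has probability at most $1/9$ under $\pi^{\phi_+}$ and at least $8/9$ under $\pi^{\phi_-}$. So if two instances have these $x$-marginals up to $o(1)$, the two output laws must differ by at least $1/4$ in total variation.

Suppose $h>h_*$. On the two instances \eqref{eq:gate}, Lemma~\ref{lem:gate} shows that the output laws differ by at most $2qe^{-B/280}=o(1)$, a contradiction.

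Hence $h\le h_*$. Now use the instances $f=0$ and $g_\pm=g_0+\phi_\pm$. Since $g_+-g_-=10x_1$, Herbst's inequality bounds the KL divergence between the two answers to any call by $50h$. The chain rule and Pinsker's inequality give $1/4\le5\sqrt{qh_*}$, and we conclude by \eqref{eq:a}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

An algorithm that mixes step sizes can do better on the instance above. It can aim a small-step call at the region where $\chi_B$ bends, and read off a noisy value of $\phi(x)$. We therefore need a bounded, weakly convex $\phi$ that is hard to sample from such values.

Our $\phi$ is a smoothed maximum of a \emph{signal} and a \emph{shield}, governed by a parameter $m$ that equals $B$ up to logarithms. The signal moves the target by about $\sqrt m$ in a hidden direction $u$. Reproducing this shift takes about $m$ linear measurements of $u$. The shield covers the signal, except at points that avoid a hidden family of obstacles. Up to logarithms, the algorithm then has three options.
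\begin{itemize}
\item It can measure $\ip ux$ at $m$ distant points. Each new point meets new obstacles, and avoiding them costs $m$ calls.
\item It can compare nearby points, which meet the same obstacles. The differences are so small that one measurement again costs $m$ calls.
\item It can observe the drift of the RGO sample in the direction $u$. This takes $1/h_*$ calls in total.
\end{itemize}
Balancing $m^2$ with $1/h_*\approx\kappa\sqrt{d/m}$ gives the exponent in Theorem~\ref{thm:main}. The rest of this section proves that no strategy does better.

\subsection{Preliminaries}

Set
\[
m\deq\ell^{-4}\min\{(\kappa\sqrt d)^{2/5},d^{1/3}\}\,,\qquad k\deq\lceil m/\ell\rceil\,,\qquad B\deq7m\ell^2\,,\qquad G\deq2m\ell^2\,.
\]
By \eqref{eq:a}, $h_*\le C\ell^{-8}m^{-2}$. For large $d$ we thus have
\begin{equation}\label{eq:param}
m\ge d^{1/6}\,,\qquad n\ge m^3\ell^{12}/2\,,\qquad h_*G^2\le1\,.
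\end{equation}
Let $\tau\deq\bP(\cN(0,m)\ge m)\asymp e^{-m/2}/\sqrt m$ and $N\deq\lceil d^4/\tau\rceil\le e^m$. The usual Gaussian tail estimate gives
\begin{equation}\label{eq:tail}
\bP\bigl(\cN(0,b)\ge m+t\bigr)\asymp\tau e^{-t}\qquad\text{for }|b-m|\le7\,,\ -1\le t\le5\ell\,.
\end{equation}
We measure the radius by $r(x)\deq m^2\,(\norm x^2/n-1)$, and define the shell $\mathcal S\deq\{-7m\le r\le m\}$. The next lemma supplies a list of possible obstacles, which the algorithm may know.

\begin{lemma}\label{lem:dict}
There are $p_1,\dots,p_N\in\R^n$ such that the sets $\mathcal O(x)\deq\{j:\ip{p_j}x\ge m+1\}$ satisfy:
\begin{enumerate}
\item $\norm{p_j}^2\le m+1$ for all $j$, and $\norm{\sum_{j\in I}p_j}\le m$ whenever $|I|\le k$;
\item $|\mathcal O(x)|\ge cd^4$ for all $x\in\mathcal S$;
\item $|\mathcal O(x)\cap\mathcal O(x')|\le d^2$ for all $x,x'\in\mathcal S$ with $\norm{x-x'}^2\ge n\ell^2/m$.
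\end{enumerate}
\end{lemma}
\begin{proof}
Draw the $p_j$ independently from $\cN(0,\frac mnI_n)$. By chi-squared tail bounds and $4k\le m$, the first property fails with probability at most $Ne^{-n/(8m^2)}+(N+1)^ke^{-n/2}=o(1)$.

Let $\mathcal S'\deq\{r\le-m\ell^2/5\}$. Choose $\frac1{2\sqrt m}$-nets inside $\mathcal S$ and $\mathcal S'$, each of size at most $e^{Cd\ell}$. Under the first property, passing to the nearest net point changes each $\ip{p_j}x$ by at most $1$. For fixed $x$, the variance of $\ip{p_j}x$ is $m+r(x)/m$.

At a net point of $\mathcal S$, the number of $j$ with $\ip{p_j}x\ge m+2$ has mean at least $cd^4$ by \eqref{eq:tail}. The second property follows from (F3) and a union bound.

At a net point of $\mathcal S'$, the number of $j$ with $\ip{p_j}x\ge m$ has mean at most $Ne^{-m/2-\ell^2/10}\le1$. It reaches $d^2$ with probability at most $1/(d^2)!$. Hence, with probability $1-o(1)$, we have $|\mathcal O(\cdot)|\le d^2$ on all of $\mathcal S'$. If $x,x'$ are as in the third property, their midpoint $\bar x$ has $r(\bar x)\le m-m\ell^2/4$, so $\bar x\in\mathcal S'$. Finally, $\mathcal O(x)\cap\mathcal O(x')\subseteq\mathcal O(\bar x)$.
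\end{proof}

\subsection{The hard instance}

Fix these vectors, and let
\[
K\deq\{x:\ r(x)\le m\,,\ \ip{p_j}x\le m+5\ell\ \text{ for all }j\le N\}\,.
\]
Note that $\norm x^2\le2n$ on $K$. The hidden data are a vector $u\sim\cN(0,I_n/n)$ and an independent random set $J\subseteq\{1,\dots,N\}$, which contains each index independently with probability $k/d^4$. Define the shield $s$, the signal $v$, and the potential $\phi$ by
\begin{align*}
s(x)&\deq\ell^2\max_{I\subseteq J,\ |I|\le k}\ \sum_{j\in I}\bigl(\ip{p_j}x-m\bigr)\,,\\
v(x)&\deq4m+r(x)-m\sin\frac{\ip ux}{4\sqrt m}\,,\\
\phi&\deq s+\chi_m(v-s)\,.
\end{align*}
The empty set is allowed in the maximum, so $s\ge0$. The term $r$ prevents the algorithm from uncovering the signal by moving toward the origin. Let $f,g_0,g$ be given by \eqref{eq:gate}. Neither $f$ nor $g_0$ depends on $(u,J)$.

On $K$ we have $s\le5k\ell^3\le6m\ell^2$ and $v\le6m$. Therefore $\max\{s,v\}\le\phi\le B$. Also $\phi(0)=0$, since $s(0)=0$ and $v(0)\le-m$. So the last two statements of Lemma~\ref{lem:gate} apply for all $(u,J)$.

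Suppose that $\norm u\le2$, which fails with probability at most $e^{-n/2}$. Then $s$ is convex and $v$ is $\frac14$-weakly convex. Since $\phi$ is a supremum of functions $(1-\theta)s+\theta v+\mathrm{const}$ with $\theta\in[0,1]$, it is $\frac14$-weakly convex too. Hence $(f,g)\in\mathcal C(d,\alpha,\beta)$. By Lemma~\ref{lem:dict}, $s$ is $m\ell^2$-Lipschitz, and $\norm{\nabla r}\le m$ on $K$. Thus, when $\norm u\le2$,
\begin{equation}\label{eq:lip}
s\,,\ v\,,\ \phi\,,\ s-r\quad\text{are $G$-Lipschitz on }K\,.
\end{equation}

\subsection{Concentration of the target}

\begin{lemma}\label{lem:target}
With probability $1-o(1)$ over $(u,J)$, we have $\pi\bigl(|\ip ux|\ge\sqrt m/16\bigr)=1-o(1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gate}, it is enough to consider $\pi^\phi$. By \eqref{eq:param} and a union bound, with probability $1-o(1)$,
\[
\bigl|\norm u^2-1\bigr|\le1/m\,,\qquad\max_{j\le N}|\ip{p_j}u|\le4/\sqrt m\,,\qquad|J|\le4k/\tau\,.
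\]
Assume these bounds. Let $E$ be the intersection of the slabs
\[
|\ip ux|\le1\,,\qquad|\ip{p_j}x|\le m-1\ \ (j\in J)\,,\qquad|\ip{p_j}x|\le m+5\ell-1\ \ (j\le N)\,.
\]
By (F4) and \eqref{eq:tail}, $\gamma_n(E)\ge c\exp(-C|J|\tau-CN\tau d^{-5})=e^{-o(m)}$. Let $w\deq\sqrt m\,u/4$. Then (F5) gives $\gamma_n(E+w)\ge e^{-m/32-o(m)}$.

The set $E'\deq\{|r|\le m/\ell\}$ has Gaussian measure at least $1-2e^{-n/(8m^2\ell^2)}\ge1-e^{-10m}$. Since $|\ip{p_j}w|\le1$ for all $j$, every $x\in(E+w)\cap E'$ lies in $K$ and has $s(x)=0$. It also has $\ip ux=\sqrt m/4+O(1)$, so $\phi(x)=v(x)=4m-m\sin\frac1{16}+o(m)$. As $\sin\frac1{16}-\frac1{32}>0.031$, we get
\[
\int_Ke^{-\phi}\,\dd\gamma_n\ge e^{-4m+0.03m}\,.
\]
On the other hand, $\phi\ge0$ everywhere, and $\phi\ge v\ge4m-m/64-m/\ell$ on $E'\cap\{|\ip ux|<\sqrt m/16\}$. Hence
\[
\int_{K\cap\{|\ip ux|<\sqrt m/16\}}e^{-\phi}\,\dd\gamma_n\le e^{-4m+0.02m}+e^{-10m}\,.
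\]
The ratio of the two integrals is $o(1)$.
\end{proof}

\subsection{Counting the places where the signal is visible}

Fix a $q$-call algorithm that samples the class, where we may assume $q\le d$. Run it on the random instance, and replace its calls with $h>h_*$ by calls to the RGO of $g_0$. By Lemma~\ref{lem:gate}, this changes the output law by $o(1)$. The replaced calls do not involve the hidden data, so we treat them as internal randomness. After padding, we may assume that there are exactly $q$ calls $(h_t,z_t)$, all with $h_t\le h_*$.

Let $\hat x$ be the $x$-part of the output, replaced by $0$ if it lies outside $K$. By Lemma~\ref{lem:target}, $|\ip u{\hat x}|\ge\sqrt m/16$ with probability at least $3/4-o(1)$. Therefore
\begin{equation}\label{eq:need}
\E\ip u{\hat x}^2\ge m/512\,.
\end{equation}

Write $P_t\deq\RGO_{g,h_t,z_t}$ and $R_t\deq\RGO_{g_0,h_t,z_t}=R_t^x\otimes R_t^y$. Let $Z_t=(X_t,Y_t)\sim P_t$ be the $t$-th answer. For the analysis, just before this answer we draw a \emph{probe} $\tilde X_t\sim R_t^x$ with fresh randomness. We call the probe \emph{live} if
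\[
s(\tilde X_t)-r(\tilde X_t)\le7m\,.
\]
Since $s\ge0$ and $r\le m$ on $K$, a live probe lies in $\mathcal S$ and has $s\le8m$. A live probe is an \emph{anchor} if its squared distance to every earlier anchor is at least $n\ell^2/m$. Let $M$ be the number of anchors. The anchors are determined by $J$ and the probes.

\begin{lemma}\label{lem:anchors}
We have $\E M\le Cq\ell^2/m$.
\end{lemma}
\begin{proof}
The event $\norm u>2$ contributes at most $qe^{-n/2}$, so we condition on a value of $u$ with $\norm u\le2$.

We first show that each answer carries $O(\ell)$ nats. Let $\Psi\deq\chi_B(a+\phi-3B)$. For each integer $0\le i\le B$, let $\Psi_i\deq\chi_B(a+i-3B)$ and $Q_{t,i}\propto e^{-\Psi_i}R_t$. Then $|\Psi-\Psi_i|\le|\phi-i|$. For $i=\lfloor\E_{P_t}\phi\rfloor$, we obtain
\[
\KL(P_t\|Q_{t,i})=\E_{P_t}[\Psi_i-\Psi]+\log\E_{P_t}e^{\Psi-\Psi_i}\le2\log\E_{P_t}e^{|\phi-i|}\le C\,.
\]
The last step is Herbst's inequality, since $P_t$ satisfies $\LSI(h_*)$ and $h_*G^2\le1$. The uniform mixture $Q_t$ of the $Q_{t,i}$ depends only on the call, and $\KL(P_t\|Q_t)\le C+\log(B+1)\le C\ell$.

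Let $\mathbb Q$ be the joint law of $J$, the internal randomness, the probes, and the answers when each answer is drawn from $Q_t$ instead of $P_t$. Let $\bP_u$ be the true joint law given $u$. By the chain rule, $\KL(\bP_u\|\mathbb Q)\le Cq\ell$.

Under $\mathbb Q$, the set $J$ is independent of the probes. Condition on the probes, and let $A$ be a set of probes in $\mathcal S$ with pairwise squared distances at least $n\ell^2/m$. By Lemma~\ref{lem:dict} and $|A|\le d$, the set $U\deq\bigcup_{x\in A}\mathcal O(x)$ has at least $c|A|d^4$ elements. So $|J\cap U|$ is binomial with mean at least $c|A|k$. If $x$ is live, then
\[
\ell^2\min\{k,|J\cap\mathcal O(x)|\}\le s(x)\le8m\,,
\]
which forces $|J\cap\mathcal O(x)|\le8k/\ell$. By (F3), all points of $A$ are live with probability at most $e^{-c_1k|A|}$, for a universal $c_1>0$.

The anchors form one of at most $2^q$ such sets $A$. Hence $\E_{\mathbb Q}e^{c_1kM}\le2^q$. Now (F1) gives $c_1k\,\E[M\mid u]\le Cq\ell$, and $k\ge m/\ell$ finishes the proof.
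\end{proof}

\subsection{Fisher information away from the anchors}

The function $g$ is continuously differentiable in $u$, with $\nabla_ug=W(x,y)\,x$, where
\[
W\deq-\frac{\sqrt m}4\,\chi_B'(a+\phi-3B)\,\chi_m'(v-s)\cos\frac{\ip ux}{4\sqrt m}\,.
\]
We have $|W|\le\sqrt m$. Since $v\le5m+r$, the function $W$ vanishes unless $s-r<6m$. If $\norm u\le2$, then \eqref{eq:a}, \eqref{eq:param}, and \eqref{eq:lip} give, on $K\times\R^n$,
\begin{equation}\label{eq:W}
h_*\Lip(W)^2\le Cm\,\Bigl(\frac{h_*\Lip(a)^2+h_*G^2}{B^2}+\frac{h_*G^2}{m^2}+\frac{h_*}m\Bigr)\le C\,.
\end{equation}
If $\tilde X_t$ is live, let $b_t$ be the earliest anchor with $\norm{\tilde X_t-b_t}^2<n\ell^2/m$. This is either $\tilde X_t$ itself or an earlier probe. If $\tilde X_t$ is not live, let $b_t\deq0$. Define
\[
\xi_t\deq W(Z_t)\,(X_t-b_t)-\int W(x,y)\,(x-b_t)\,P_t(\dd x,\dd y)\,.
\]
This vector has mean zero given $(u,J)$ and everything drawn before the $t$-th answer.

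\begin{lemma}\label{lem:fisher}
We have $\E\norm{\xi_t}^2\le Cn\ell^2/m$ for every $t$.
\end{lemma}
\begin{proof}
Since $\norm{\xi_t}^2\le Cmn$ always, the event $\norm u>2$ is negligible. Condition on $(u,J)$ with $\norm u\le2$, and on the history before the $t$-th probe. Then $X_t$ and $\tilde X_t$ are independent.

The law of $X_t$ is proportional to $e^{-V}R_t^x$, where $V(x)\deq-\log\int e^{-\Psi(x,y)}R_t^y(\dd y)$ is $G$-Lipschitz. By Herbst's and Jensen's inequalities, its density with respect to $R_t^x$ has $L^2(R_t^x)$ norm at most $e^{h_*G^2}\le e$. By Cauchy--Schwarz, for every $F\ge0$,
\[
\E F(X_t,\tilde X_t)\le e\,\bigl(\E F(X',\tilde X_t)^2\bigr)^{1/2},
\]
where $X'$ is an independent copy of $\tilde X_t$. Applying Herbst's inequality under $R_t^x$ to each coordinate, and then to $s-r$, we obtain
\begin{equation}\label{eq:probe}
\E\norm{X_t-\tilde X_t}^2\le Ch_*n\,,\qquad\bP\bigl((s-r)(\tilde X_t)-(s-r)(X_t)>m\bigr)\le e^{1-m^2/8}\,.
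\end{equation}

If the probe is not live, then $W(Z_t)\ne0$ only on the event in \eqref{eq:probe}. So non-live probes contribute at most $2mn\,e^{1-m^2/8}\le1$ to $\E\norm{\xi_t}^2$.

If the probe is live, we apply the Poincar\'e inequality for $P_t$ to each coordinate of $W\,(x-b_t)$. With \eqref{eq:W}, this gives
\begin{align*}
\E\bigl[\norm{\xi_t}^2\mid\tilde X_t\bigr]
&\le2h_*\Lip(W)^2\,\E\bigl[\norm{X_t-b_t}^2\mid\tilde X_t\bigr]+2h_*mn\\
&\le C\,\E\bigl[\norm{X_t-\tilde X_t}^2\mid\tilde X_t\bigr]+Cn\ell^2/m+2h_*mn\,.
\end{align*}
Take expectations, and use \eqref{eq:probe} and $h_*\le m^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Apply the Gram--Schmidt procedure to the anchors in order, followed by $\hat x$. For $t\le q$, let $e_t$ be the unit vector contributed by $\tilde X_t$, and let $e_{q+1}$ be the one contributed by $\hat x$. Set $e_t=0$ if there is no contribution. The projection $\Pi\deq\sum_te_te_t^{\mathsf T}$ has rank at most $M+1$, and $\Pi\hat x=\hat x$. By construction, $\ip{b_i}{e_t}=0$ for $i<t$.

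Fix $t\le q+1$. Let $\omega$ consist of $J$, the internal randomness, the probes up to time $t$, and the answers before time $t$. Then $e_t$ is a function of $\omega$. Take as reference the law of $\omega$ when the answers are drawn from the $R_i$, which does not depend on $u$. The likelihood is then $\mathcal L(\omega\mid u)=\prod_{i<t}\frac{\dd P_i}{\dd R_i}(Z_i)$. Its score is bounded and equals
\[
\nabla_u\log\mathcal L=-\sum_{i<t}\Bigl(W(Z_i)\,X_i-\int Wx\,\dd P_i\Bigr)\,.
\]
Because $b_i\perp e_t$ for $i<t$, we have $\ip{\nabla_u\log\mathcal L}{e_t}=-\sum_{i<t}\ip{\xi_i}{e_t}$.

For fixed $\omega$, apply Gaussian integration by parts in the direction $e_t$ to the function $u\mapsto\ip u{e_t}\,\mathcal L(\omega\mid u)$. Integrating over $\omega$ gives
\[
n\,\E\ip u{e_t}^2=\E\norm{e_t}^2-\sum_{i<t}\E\bigl[\ip u{e_t}\ip{\xi_i}{e_t}\bigr]\,.
\]
We may extend the sum to all $i\le q$, since for $i\ge t$ the vector $\xi_i$ has mean zero given $(u,\omega)$. Let $\Xi\deq\sum_{i\le q}\xi_i$, and sum over $t$:
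\[
n\,\E\norm{\Pi u}^2\le\E M+1-\E\ip{\Pi u}\Xi\le\E M+1+\frac n2\,\E\norm{\Pi u}^2+\frac1{2n}\,\E\norm\Xi^2\,.
\]
The $\xi_i$ are martingale differences, so $\E\norm\Xi^2=\sum_i\E\norm{\xi_i}^2$. Using $\norm{\hat x}^2\le2n$ and Lemmas~\ref{lem:anchors} and~\ref{lem:fisher},
\[
\E\ip u{\hat x}^2\le2n\,\E\norm{\Pi u}^2\le C\,\Bigl(1+\frac{q\ell^2}m\Bigr)\,.
\]
Comparing with \eqref{eq:need} gives $q\ge cm^2/\ell^2$, which is the claimed bound.
\end{proof}

\section{Proof for non-convex regularizers}\label{sec:weak}

We now prove Theorem~\ref{thm:weak}. The notation of \S\ref{sec:gate} and \S\ref{sec:main} is no longer in force. Without convexity, the gate can operate on a much shorter scale, and it suffices to hide a single bump behind it. We put the bump in the plane, where it costs only a logarithm in the log-Sobolev constant.

\subsection{The hard instance}

Rescale so that $\alpha=\ell^{-2}$. Write points as $(x,y)\in\R^2\times\R^n$, where $n\deq d-2$. Set
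\[
\sigma^2\deq\ell^5/\Lambda\,,\qquad\eta\deq\beta\sigma^2\,,\qquad T\deq\ell^2/(\eta n)\,,\qquad S(y)\deq\sum_{i=1}^n\cos(y_i/\sigma)\,.
\]
From $\beta\sqrt d\le\Lambda\le\beta d$ and $1\le\kappa\le d^{10}$, we get
\begin{equation}\label{eq:param2}
\log(1/\sigma)\asymp\ell\,,\qquad\frac{\ell^5}d\le\eta\le\frac{\ell^5}{\sqrt d}\,,\qquad T\le2\ell^{-3}\,,\qquad nT^2\sigma^2=\frac{\ell^4}{\beta\eta n}\le2\ell\,.
\end{equation}
Let $\omega_\theta(t)\deq e^{\theta\cos(t/\sigma)}\gamma_1(t)/Z(\theta)$, where $Z(\theta)$ is the normalizing constant. Let $\rho$ and $\rho^+$ be the averages of $\omega_\theta^{\otimes n}$ over $\theta\in[0,3T]$ and $\theta\in[2T,3T]$, respectively. Then $\rho^+\le3\rho$. For $u$ in the unit disc, let $\nu_u\deq\cN(u,\sigma^2I_2)$, and define
\[
\mu_0\deq\gamma_2\otimes\rho\,,\qquad\mu_1\deq\nu_u\otimes\rho^+\,,\qquad\pi\deq\frac{\mu_0+\mu_1}2\,,\qquad f\deq-\eta S\,,\qquad g\deq-\log\pi-f\,.
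\]
The function $f$ is $\beta$-smooth, and $\mu_0\le2\pi$. Neither $f$ nor $\mu_0$ depends on $u$. The ratio $\psi\deq\nu_u/\gamma_2$ satisfies
\begin{equation}\label{eq:psi}
\psi(x)\le C\sigma^{-2}e^{-\norm{x-u}^2/(4\sigma^2)}\,.
\end{equation}

\begin{lemma}
The function $g$ is $\lambda$-weakly convex.
\end{lemma}
\begin{proof}
We have
\[
\frac\pi{\gamma_d}(x,y)=\frac1{6T}\int_0^{3T}e^{\theta S(y)}Z(\theta)^{-n}\,\bigl(1+3\psi(x)\mathbf 1_{\theta\ge2T}\bigr)\,\dd\theta\,.
\]
For fixed $(x,y)$, the normalized integrand is a law on pairs $(\theta,j)$, where $j\in\{0,1\}$ indicates the term containing $\psi$. Differentiating twice,
\[
\nabla^2\log\frac\pi{\gamma_d}=\E\bigl[\theta\,\nabla^2S+j\,\nabla^2\log\psi\bigr]+\cov\bigl(\theta\,\nabla S+j\,\nabla\log\psi\bigr)\,.
\]
The first term is at most $\sigma^{-2}I$, since $\log\psi$ is concave and $3T\le1$. The second has norm at most $2n\sigma^{-2}\var\theta+2\,\bP(j=1)\norm{\nabla\log\psi}^2$.

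We have $(\log Z)''=\var_{\omega_\theta}\cos(\cdot/\sigma)\ge c$, so the law proportional to $e^{\theta S}Z^{-n}$ on $[0,3T]$ is $cn$-strongly log-concave. By \eqref{eq:psi}, the law of $\theta$ has density at most $C\sigma^{-2}$ with respect to it. Its Gaussian tails then give $\var\theta\le C\ell/n$.

Next, $\bP(j=1)\le\min\{1,3\psi\}$. Since $\log\psi$ is a concave quadratic with curvature at most $\sigma^{-2}$, we have $\norm{\nabla\log\psi}^2\le2\sigma^{-2}\log(\max\psi/\psi)$. The product of these two bounds is at most $C\ell\sigma^{-2}$.

Altogether, $\nabla^2g\succeq-(C\ell\sigma^{-2}+\beta)I$, and $C\ell\sigma^{-2}+\beta\le C\lambda\ell^{-4}+\lambda/\sqrt d\le\lambda$.
\end{proof}

The next proof follows the two-scale and mean-difference methods of \cite{GOVW09,MS14}.

\begin{lemma}
The target $\pi$ satisfies $\LSI(C\ell)$, and hence $\LSI(1/\alpha)$.
\end{lemma}
\begin{proof}
\emph{The two components.} Write $\partial_\theta\omega_\theta=H\gamma_1$. The function $H$ is bounded by $C$, even, and $2\pi\sigma$-periodic. Let $\bar H$ be its mean over a period. Then $H-\bar H$ has an antiderivative bounded by $C\sigma$, so integration by parts gives
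\[
\Bigl|\int_t^\infty(H-\bar H)\,\gamma_1\Bigr|\le C\sigma\,\gamma_1(t)\qquad\text{for }t\ge0\,.
\]
Taking $t=0$ and using $\int_0^\infty H\gamma_1=0$, we find $|\bar H|\le C\sigma$. Therefore the odd function $b_\theta(t)\deq\omega_\theta(t)^{-1}\int_t^\infty\partial_\theta\omega_\theta$ is bounded by $C\sigma$.

For a test function $\varphi$ on $\R^n$, let $F(\theta)\deq\int\varphi^2\,\dd\omega_\theta^{\otimes n}$. Then $F'=2\int\varphi\sum_ib_\theta(y_i)\,\partial_i\varphi\,\dd\omega_\theta^{\otimes n}$, so
\[
\bigl((\sqrt F)'\bigr)^2\le Cn\sigma^2\int\norm{\nabla\varphi}^2\,\dd\omega_\theta^{\otimes n}\,.
\]
Now decompose $\ent_\rho(\varphi^2)=\E_\theta\ent_{\omega_\theta^{\otimes n}}(\varphi^2)+\ent_\theta F$. Each $\omega_\theta^{\otimes n}$ satisfies $\LSI(C)$, by bounded perturbation and tensorization. The uniform law of $\theta$ satisfies $\LSI(CT^2)$. So $\rho$ satisfies $\LSI(C+CnT^2\sigma^2)$, and the same holds for $\rho^+$. By \eqref{eq:param2} and tensorization, $\mu_0$ and $\mu_1$ satisfy $\LSI(C\ell)$.

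\emph{The difference of means.} We claim that, for test functions on $\R^2$,
\begin{equation}\label{eq:plane}
(\E_{\gamma_2}\varphi-\E_{\nu_u}\varphi)^2\le C\ell\,\E_{\gamma_2}\norm{\nabla\varphi}^2\,.
\end{equation}
Let $\nu'\deq\cN(u,I_2/2)$. Since $\nu'\le C\gamma_2$, the Poincar\'e inequality gives \eqref{eq:plane} with $\nu'$ in place of $\nu_u$. Writing $\varrho\deq\norm{x-u}$, the vector field
\[
w(x)\deq\frac{x-u}{2\pi\varrho^2}\,\bigl(e^{-\varrho^2}-e^{-\varrho^2/(2\sigma^2)}\bigr)
\]
has divergence $\nu_u-\nu'$ and norm at most $Ce^{-\varrho^2}/\max\{\varrho,\sigma\}$. Thus $\int\norm w^2/\gamma_2\le C\log(1/\sigma)$. Applying Cauchy--Schwarz to $\E_{\nu'}\varphi-\E_{\nu_u}\varphi=\int\ip{\nabla\varphi}w$ proves \eqref{eq:plane}.

Now let $\varphi$ be a test function on $\R^d$. Compare both $\mu_0$ and $\mu_1$ with $\gamma_2\otimes\rho^+\le3\mu_0$. The Poincar\'e inequality for $\mu_0$ and \eqref{eq:plane} give
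\[
(\E_{\mu_0}\varphi-\E_{\mu_1}\varphi)^2\le C\ell\,\E_{\mu_0}\norm{\nabla\varphi}^2\,.
\]

\emph{The mixture.} By the decomposition of entropy and the two-point log-Sobolev inequality,
\[
2\ent_\pi(\varphi^2)\le\ent_{\mu_0}(\varphi^2)+\ent_{\mu_1}(\varphi^2)+\bigl(\norm\varphi_{L^2(\mu_0)}-\norm\varphi_{L^2(\mu_1)}\bigr)^2\,.
\]
The last square is at most $\var_{\mu_0}\varphi+\var_{\mu_1}\varphi+(\E_{\mu_0}\varphi-\E_{\mu_1}\varphi)^2$. Each term is therefore at most $C\ell\,\E_\pi\norm{\nabla\varphi}^2$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:weak}}

\begin{proof}
Draw $u$ uniformly from the unit disc. Since $e^{-g}=\frac12(\mu_0+\mu_1)\,e^{-\eta S}$, the law $\RGO_{g,h,z}$ is a mixture of two components. The first, which we call $R_{h,z}$, does not depend on $u$. We claim that for every fixed call,
\begin{equation}\label{eq:percall}
\E_u\TV(\RGO_{g,h,z},R_{h,z})\le C\sigma^2\ell^4\,.
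\end{equation}
Let $b\deq h/(1+h)$ and $(\bar x,\bar y)\deq z/(1+h)$. The ratio of the weight of the second component to that of the first is $w_xw_y$, where
\[
w_x\deq\E_{\cN(\bar x,bI)}\psi\,,\qquad w_y\deq\frac{3\int_{2T}^{3T}\Phi}{\int_0^{3T}\Phi}\,,\qquad\Phi(\theta)\deq Z(\theta)^{-n}\,\E_{\cN(\bar y,bI)}e^{(\theta-\eta)S}\,.
\]
The total variation distance in \eqref{eq:percall} is at most $\min\{1,w_xw_y\}$.

\emph{Large steps.} Suppose $b\ge\sigma^2\ell^2$. A Gaussian with variance at least $\ell^2$, reduced modulo $2\pi$, has density $1+O(e^{-\ell^2/2})$ with respect to the uniform law. Hence, uniformly in $\theta$,
\[
\Phi(\theta)=(1+o(1))\,\Bigl(\frac{I_0(\theta-\eta)}{I_0(\theta)}\Bigr)^n\,,\qquad I_0(\theta)\deq\frac1{2\pi}\int_0^{2\pi}e^{\theta\cos t}\,\dd t\,.
\]
Since $(\log I_0)''\ge c$ on $[-1,1]$, the derivative of $\log I_0(\theta-\eta)-\log I_0(\theta)$ is at most $-c\eta$. It follows that $w_y\le Ce^{-c\eta nT}=Ce^{-c\ell^2}$. By \eqref{eq:psi}, $w_xw_y\le C\sigma^{-2}e^{-c\ell^2}\le\sigma^2$.

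\emph{Small steps.} Suppose $b<\sigma^2\ell^2$. We always have $w_y\le3$. If $\norm{\bar x-u}\ge2\sigma\ell^2$, then \eqref{eq:psi} and the Gaussian tail bound give $w_x\le C\sigma^{-2}e^{-\ell^2/2}\le\sigma^2$. The remaining values of $u$ have probability at most $4\sigma^2\ell^4$. This proves \eqref{eq:percall}.

Consider the run in which the algorithm starts from $\mu_0$ and receives answers from $R_{h,z}$. This run is independent of $u$. By \eqref{eq:percall}, it can be coupled with the true run so that they differ with probability at most $Cq\sigma^2\ell^4$. Its output satisfies $\norm{x-u}\le\sigma\ell$ with probability at most $\sigma^2\ell^2=o(1)$, while $\pi$ gives this event probability at least $1/2-o(1)$. Hence $Cq\sigma^2\ell^4\ge1/4-o(1)$, which means $q\ge c\Lambda/\ell^9=c\Lambda/(\alpha\ell^{11})$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:weak}}

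\begin{proof}
Let $L\deq C\log(\kappa d/\eps)$ with $C$ large, and set $h\deq1/(12\Lambda L^2)$ and $D\deq2d+L\le3dL$. By Lemma~\ref{lem:prox} and Pinsker's inequality, the proximal sampler started from $\mu_0$ has error at most $\eps/2$ after $k_*\deq\lceil(\alpha h)^{-1}\log(2d/\eps^2)\rceil$ iterations. It remains to implement $\pi_y$.

Call $y$ \emph{good} if $\E_{\pi_y}e^{\norm{x-y}^2/(4h)}\le e^D$. Along the exact chain, the law of $(Y_k,X_{k+1})$ is at most $e^d$ times its stationary law. Therefore $\E e^{\norm{X_{k+1}-Y_k}^2/(4h)}\le e^d2^{d/2}\le e^{2d}$, and $Y_k$ is good with probability at least $1-e^{-L}$. For good $y$, Jensen's inequality gives
\begin{equation}\label{eq:good}
\E_{\pi_y}e^{\norm{x-y}^2/(4hD)}\le e\,.
\end{equation}

Fix a good $y$, and let
\[
\Delta(x)\deq f(y)+\ip{\nabla f(y)}{x-y}+\frac\beta2\norm{x-y}^2-f(x)\,.
\]
Then $0\le\Delta\le\beta\norm{x-y}^2$ and $\norm{\nabla\Delta}\le2\beta\norm{x-y}$. The proposal $Q\propto e^{-\Delta}\pi_y$ equals $\RGO_{g,h',y-h'\nabla f(y)}$, where $h'\deq h/(1+\beta h)$. We claim that for some number $\bar\Delta$,
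\begin{equation}\label{eq:mgf}
\E_{\pi_y}e^{L|\Delta-\bar\Delta|}\le2e\,.
\end{equation}
If $\Lambda=\beta d$, then $L\beta\le1/(4hD)$, and \eqref{eq:good} gives the claim with $\bar\Delta=0$. If $\Lambda=\lambda$, then $\pi_y$ satisfies $\LSI(2h)$. With $\bar\Delta\deq\E_{\pi_y}\Delta$, the Bobkov--G\"otze inequality gives
\[
\E_{\pi_y}e^{\pm L(\Delta-\bar\Delta)}\le\E_{\pi_y}e^{8hL^2\beta^2\norm{x-y}^2}\,.
\]
Since $\Lambda\ge\beta\sqrt d$, we have $8hL^2\beta^2\le1/(4hD)$, and \eqref{eq:good} again gives the claim.

Let $A\deq\{|\Delta-\bar\Delta|\le1\}$. By \eqref{eq:mgf}, $\pi_y(A^{\mathsf c})\le Ce^{-L}$, and
\[
Q(A^{\mathsf c})\le\frac{\E_{\pi_y}\bigl[e^{|\Delta-\bar\Delta|}\mathbf 1_{A^{\mathsf c}}\bigr]}{e^{-1}\,\pi_y(A)}\le Ce^{-L}\,.
\]
As in \cite{FYC23}, we compare proposals with a reference sample. Draw $X'\sim Q$ and $\lceil e^4L\rceil$ further proposals $X\sim Q$. Accept each proposal with probability $\min\{1,e^{\Delta(X)-\Delta(X')-2}\}$. Return the first accepted one, or $X'$ if there is none.

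With probability $1-CLe^{-L}$, all of the draws lie in $A$. Conditionally on this event, each acceptance probability is at least $e^{-4}$ and is proportional to $e^{\Delta(X)}$. So some proposal is accepted with probability at least $1-e^{-L}$, and the accepted point has law $\pi_y(\cdot\mid A)$. The error of one step is therefore at most $CLe^{-L}$.

Coupling with the exact chain bounds the accumulated error by $Ck_*Le^{-L}\le\eps/2$. The number of oracle calls is $\mathcal O(k_*L)=\mathcal O(\Lambda L^4/\alpha)$.
\end{proof}

\section{Conclusion}

The RGO does not make the regularizer free. For convex regularizers, composite sampling needs $\widetilde\Omega(d^{2/5})$ oracle calls at constant condition number, whereas smooth sampling needs $d^{o(1)}$. The rate $\kappa\sqrt d$ of \cite{LC26} cannot be improved with a single step size. Under a log-Sobolev inequality, it is optimal among all algorithms for $\beta\sqrt d$-weakly convex regularizers, and the optimal rate rises to $\kappa d$ for arbitrary regularizers.

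\paragraph{Limitations}
For convex $g$ and unrestricted algorithms, the dimension exponent lies in $[2/5,1/2]$, and we have not determined it. Our lower bounds assume that $g$ is accessed only through its RGO. They do not cover algorithms that also query the values or the proximal map of $g$, and they do not apply to a fixed, explicit regularizer such as the $\ell_1$ norm. Finally, they count RGO calls only. It remains open whether $d^{o(1)}$ gradients of $f$ suffice for every convex $g$ when computations with $g$ are free.

\end{document}
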